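\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem,booktabs,hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{theoremCprime}{Theorem C$'$}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\HFI}{H^{\mathrm{FI}}}
\newcommand{\Hm}{H_{\mathfrak{m}}}
\newcommand{\Cech}{\check{C}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
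\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\title{FI-homology of VIC-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Church and Ellenberg bounded the regularity of an FI-module by the sum of the degrees of its generators and relations. We prove that if the symmetric group actions extend compatibly to $\GL_n(\Z)$, then the sum can be replaced by the maximum, up to an additive constant. The same method shows that the $k$-th homology of the principal congruence subgroups of $\GL_n(\Z)$ is generated in degree $\leq 2k+2$ and presented in degree $\leq 2k+3$, with a similar result for every ring of finite stable rank. The best previous bounds grew like $4k$, and the slope $2$ is optimal.
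\end{abstract}

\section{Introduction}

An FI-module assembles a sequence of representations of symmetric groups into one algebraic object, and the degrees of its syzygies govern when the sequence stabilizes. The basic estimate for these degrees is due to Church and Ellenberg \cite[Theorem~A]{CE}: an FI-module with generators in degree $\leq k$ and relations in degree $\leq d$ has regularity at most $k+d-1$. For general FI-modules this is the end of the story. The bound is attained whenever $k<d$, and Bahran \cite[Theorem~A]{Ba1} found the exact maximum in the remaining cases.

The sum $k+d$ is costly in applications, since it doubles the stable range whenever $k$ and $d$ are comparable. However, the FI-modules that motivated the theorem, the homology groups of congruence subgroups, have more symmetry: their $n$-th term is a representation of $\GL_n(\Z)$. In this paper we show that this symmetry prevents the doubling, and we use it to obtain a stable range of optimal slope for congruence subgroups. We work with integer coefficients and assume no finite generation.

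\para{Notation} An FI-module $V$ is a functor from finite sets and injections to abelian groups. We write $V_T$ for its value on $T$, and $V_n$ for its value on $[n]=\{1,\dots,n\}$. Its \emph{degree} is $\deg V=\sup\{n\mid V_n\neq0\}$, with $\deg 0=-\infty$. The FI-homology groups $\HFI_p(V)$ are the left-derived functors of the functor sending $V$ to $T\mapsto \operatorname{coker}\big(\bigoplus_{S\subsetneq T}V_S\to V_T\big)$. We set
\[t_p(V)=\deg \HFI_p(V),\qquad \reg V=\sup_{p\geq1}\big(t_p(V)-p\big),\]
and say that $V$ is \emph{presented in finite degree} if $t_0(V)<\infty$ and $t_1(V)<\infty$.

\para{VIC-modules} Following \cite{PS}, let VIC be the category of finitely generated free abelian groups, in which a morphism is an injection together with a complement to its image. A \emph{VIC-module} is a functor from VIC to abelian groups. We regard it as an FI-module through $T\mapsto\Z^T$. All homological invariants in this paper are those of this underlying FI-module.

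Let $E_{ij}\in\GL_n(\Z)$ be the elementary matrices. A $\GL_n(\Z)$-module is \emph{unipotent} if some power of $E_{12}-1$ annihilates it; for $n\leq1$ this is no condition. A VIC-module $V$ is unipotent if every $V_n$ is. This holds, for instance, if $V$ is torsion-free and presented in finite degree (Lemma~\ref{lem:degree}).

\begin{maintheorem}\label{main:reg}
Let $k,d\geq0$, and let $V$ be a VIC-module with $t_0(V)\leq k$ and $t_1(V)\leq d$.
\begin{enumerate}[label={\normalfont(\alph*)},itemsep=0pt]
\item In all cases, $\reg V\leq\max(k+6,\,d+3)$.
\item If $V$ is unipotent, then $\reg V\leq\max(k+2,\,d-1)$.
\item If $V$ is unipotent and $2$ is invertible on $V$, then $\reg V\leq \max(k,\,d-1)$.
\end{enumerate}
\end{maintheorem}

We always have $\reg V\geq t_1(V)-1$. So (c) determines the regularity exactly when $t_0(V)<t_1(V)$, and (b) does so when $t_0(V)+3\leq t_1(V)$.

\para{Local cohomology} Let $\delta(V)$ be the stable degree of $V$, and let $h^j(V)$ be the degree of its $j$-th local cohomology; both are recalled in \S\ref{sec:summary}. For FI-modules one has $h^j(V)\leq 2\delta(V)+2-2j$ for $j\geq2$ \cite[Theorem~2.10]{CMNR}. Our second theorem, on which the others rest, removes the factor of $2$ in front of $\delta(V)$.

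\begin{maintheorem}\label{main:local}
Let $V$ be a VIC-module presented in finite degree, with $\delta(V)\leq\delta$. Then
\[h^1(V)\leq\max\big(t_0(V)-1,\ \delta\big)\qquad\text{and}\qquad h^j(V)\leq\delta+2-2j\quad\text{for all }j\geq2.\]
\end{maintheorem}

\para{Homology of congruence subgroups} For $L\geq2$, let $\Gamma_n(L)$ be the kernel of $\GL_n(\Z)\to\GL_n(\Z/L)$. For $S\subset[n]$, let $\Gamma_S(L)$ be its intersection with $\GL(\Z^S)$.

\begin{maintheorem}\label{main:cong}
For all $L\geq2$ and all $n,k\geq0$,
\[H_k(\Gamma_n(L);\Z)=\colim_{\substack{S\subset[n]\\ |S|\leq 2k+3}}H_k(\Gamma_S(L);\Z).\]
The FI-module $H_k(\Gamma_\bullet(L);\Z)$ has regularity at most $2k+2$, and its generation degree lies between $2k$ and $2k+2$.
\end{maintheorem}

Theorem~C$'$ in \S\ref{sec:cong} treats every ring of finite stable rank and all coefficient groups. The first result of this kind was proved by Putman \cite{Pu}, with an exponential range and over fields of large characteristic. For integral homology, the successive bounds on $|S|$ are as follows.
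\begin{center}
\begin{tabular}{ll}
\toprule
Church--Ellenberg \cite[Theorem~D]{CE} & $|S|<11\cdot2^{k-2}$\\
Church--Miller--Nagpal--Reinhold \cite[Application~B]{CMNR} & $|S|\leq4k^2+14k+11$\\
Gan--Li \cite[Theorem~1]{GL} & $|S|\leq4k+8$\\
Bahran \cite[Theorem~4.15]{Ba1}, see also \cite{Ba2} & $|S|\leq4k+3$\quad($k\geq3$)\\
Theorem~\ref{main:cong} & $|S|\leq2k+3$\\
\bottomrule
\end{tabular}
\end{center}
To our knowledge Bahran's bounds were the best available. We improve them for every $k\geq2$. Djament \cite{Dj} proved that the stable degree of these FI-modules is at most $2k$. Theorem~\ref{main:cong} shows that stabilization actually sets in within a constant of that degree.

\para{Ingredients of the proofs} There are two main steps. The first is that a nonzero representation of $\GL_m(\Z)$ always contains a vector that behaves, under signed permutations, almost like a highest weight vector. Applied to the top degree $m$ of a torsion VIC-module, this forces a relation in degree close to $m$ (\S\ref{sec:top}). The idea of detecting top-degree torsion in FI-homology by its symmetry type comes from Nagpal--Sam--Snowden \cite{NSS}.

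The second step reduces Theorem~\ref{main:local} to modules of mixed tensors (\S\ref{sec:bounds}). There the only obstruction comes from pairing a vector with a covector, which lowers the stable degree by $2$ rather than $1$. This reduction is an explicit form, over $\Z$, of the Djament--Vespa classification of polynomial functors modulo those of lower degree \cite{DV}; we prove what we need directly. The topological input for Theorem~\ref{main:cong} is Charney's connectivity theorem \cite{Ch}, as in \cite{CE,CMNR}.

\para{Sharpness} One would like the bound of Theorem~\ref{main:reg}(c) to hold for every VIC-module. It does not: neither hypothesis can be dropped. In the two examples below we use the inequality $\reg V\geq h^0(V)$ from \cite[Theorem~1.1]{NSS}.

\begin{example}
Let $V_1=V_2=\Q$, joined by the identity, and let $V_n=0$ otherwise. Let $\GL_1(\Z)$ act trivially, and let $\GL_2(\Z)$ act by the sign character of $\GL_2(\F_2)\cong S_3$. As an FI-module, $V$ is the quotient of $T\mapsto\Q^T$ by the relation $e_1+e_2$. Thus $t_0(V)=1$ and $t_1(V)=2$, while $\reg V\geq h^0(V)=2$.
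\end{example}

\begin{example}
The affine group of $\F_2^3$ has a well-known subgroup isomorphic to $\GL_3(\F_2)$ that is transitive on the eight points. It defines an extension $0\to\F_2^3\to E\to\F_2\to0$ of $\GL_3(\F_2)$-modules. Let $V_0=V_1=0$, let $V_2=V_3=E$, and let $V_n=\F_2$ for $n\geq4$, with the evident maps. This is a unipotent VIC-module with $t_0(V)=2$ and $\reg V\geq h^0(V)=3$.

We claim that $t_1(V)\leq3$. It suffices to check that $V_n=\colim_{S\subsetneq[n]}V_S$ for $n\geq4$. This is clear for $n\geq5$. For $n=4$, four copies of $E$ are glued along isomorphisms, and the colimit is the group of coinvariants $E_{S_3}$. Point stabilizers in the affine action have order $21$, so the transposition $\sigma=(1\,2)$ acts by a fixed-point-free involution $x\mapsto\sigma x+c$. This forces $c$ to have coordinate sum $1$. Hence the image of $\F_2^3$ in $E_{S_3}$ is zero, and $E_{S_3}=\F_2=V_4$.
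\end{example}

We do not know the best constants in Theorem~\ref{main:reg}(a) and (b), or which of the three possible values the generation degree in Theorem~\ref{main:cong} takes.

\section{Summary of FI-modules and VIC-modules}\label{sec:summary}

This section collects known facts. It also sets up a model for local cohomology that retains the action of the general linear groups.

\subsection{FI-homology and stable degree}

\para{Supports and shifts} Let $V$ be a VIC-module. For an infinite set $\Omega$, let $V_\Omega$ be the colimit of the $V_A$ over finite $A\subset\Omega$. We write $V_\infty$ when $\Omega=\{1,2,\dots\}$; it is a module over $G=\bigcup_n\GL_n(\Z)$. An element is \emph{supported on $A$} if it comes from $V_A$. Such an element is fixed by every matrix that involves only indices outside $A$. The module $V$ is \emph{torsion} if $V_\infty=0$.

For any set $\Omega$, the shift $(S^\Omega V)_T=V_{T\sqcup\Omega}$ is again a VIC-module, and $S^\Omega$ is exact. We write $S^a$ when $|\Omega|=a$. The derivative is $DV=\operatorname{coker}(V\to S^1V)$. The \emph{stable degree} $\delta(V)$ is the least $r\geq-1$ such that $D^{r+1}V$ is torsion.

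\para{The Koszul complex} By \cite[\S5.1]{CE}, $\HFI_*(V)$ is the homology of the complex
\[K_p(V)_T=\bigoplus_{U\subset T,\ |U|=p}V_{T\setminus U}\otimes\sgn_U,\]
whose differential is the alternating sum of the maps that remove one element from $U$. In particular, $t_p(V)\leq\deg V+p$.

Let $\eps_i$ be the diagonal matrix that changes the sign of the $i$-th coordinate. If $V$ is a VIC-module, the signed permutations of $T$ act on $K_\bullet(V)_T$, with $\eps_i$ acting trivially on the summands for which $i\in U$.

For a chain complex $X$, let $\HFI_i(X)$ be the homology of the total complex of $K_\bullet(X)$, and let $t_i(X)$ be its degree. There is a spectral sequence
\begin{equation}\label{eq:ss}
E^2_{pq}=\HFI_p(H_q(X))\Longrightarrow\HFI_{p+q}(X).
\end{equation}
On each finite set it has finitely many columns, so it converges even if $X$ is unbounded.

\para{Semi-induced modules} An FI-module is \emph{free} if it has the form $T\mapsto\bigoplus_{S\subset T}W_S$, for a functor $W$ on finite sets and bijections. Every FI$\sharp$-module (a functor on finite sets and partial injections) is free \cite[Theorem~4.1.5]{CEF}. A module is \emph{semi-induced} if it has a finite filtration with free quotients. Such modules have $\HFI_p=0$ for $p>0$.

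The next theorem combines results of several authors, notably \cite{CE,Na,Ra,LR}. It is stated in this form in \cite[Theorems~2.3, 2.5, 2.6, 2.10 and Proposition~2.9]{CMNR}.

\begin{theorem}\label{thm:known}
FI-modules presented in finite degree are closed under kernels and cokernels, and in a short exact sequence of such modules the stable degree of the middle term is the maximum of the other two. If $V$ is presented in finite degree, then:
\begin{enumerate}[label={\normalfont(\roman*)},itemsep=0pt]
\item $t_p(S^aV)\leq t_p(V)$ for all $a$ and $p$.
\item For $a\gg0$, the shift $S^aV$ is semi-induced and generated in degree $\leq\delta(V)$. Moreover $\delta(V)\leq t_0(V)$ if $V\neq0$.
\item There is a finite complex $V=I^0\to I^1\to\dots\to I^N$, exact in all large degrees, with $I^j$ semi-induced for $j>0$. Its cohomology is the local cohomology $\Hm^j(V)$, that is, the $j$-th right-derived functor of the torsion submodule.
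\end{enumerate}
\end{theorem}

We write $h^j(V)=\deg\Hm^j(V)$ and $\rho(V)=\max_j\,(h^j(V)+j)$.

\subsection{A complex computing local cohomology}

Fix a countably infinite set $\Omega$. Let $\Cech V$ be the Amitsur-type complex
\[V\to S^{\Omega}V\to S^{\Omega\times[2]}V\to S^{\Omega\times[3]}V\to\cdots,\]
whose differential is the alternating sum of the maps induced by the order-preserving injections $[j]\to[j+1]$. We place $S^{\Omega\times[j]}V$ in homological degree $-j$. The functor $\Cech$ is exact, and it takes VIC-modules to complexes of VIC-modules. For a bounded complex $C$, we write $\Cech C$ for the total complex. There is a natural projection $\Cech C\to C$.

\begin{lemma}\label{lem:cech}
Let $V$ be presented in finite degree. Let $C$ be a bounded complex whose homology is presented in finite degree and vanishes above homological degree $k$.
\begin{enumerate}[label={\normalfont(\roman*)},itemsep=0pt]
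\item $H_{-j}(\Cech V)\cong\Hm^j(V)$.
\item The map $\HFI_i(\Cech C)\to\HFI_i(C)$ is injective for $i=k$ and bijective for $i>k$.
\item $\reg V\leq\rho(V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $I$ is free, the projection that kills the first copy of $\Omega$ is a contracting homotopy for $\Cech I$. By exactness, $\Cech I$ is acyclic for every semi-induced $I$. So for the complex $I^\bullet$ of Theorem~\ref{thm:known}(iii), the map $\Cech I^\bullet\to\Cech V$ is a quasi-isomorphism. The functor $S^\Omega$ kills torsion modules, so $\Cech I^\bullet\to I^\bullet$ is a quasi-isomorphism too. This proves (i).

For $j\geq1$, the module $S^{\Omega\times[j]}V$ is a filtered colimit of semi-induced modules, so it has no higher FI-homology. Hence the kernel of $\Cech V\to V$ has FI-homology only in negative homological degrees. Filtering $C$ by its truncations, we see that the kernel of $\Cech C\to C$ has FI-homology only in homological degrees $<k$. This proves (ii).

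For $p\geq1$, part (ii) gives $\HFI_p(V)=\HFI_p(\Cech V)$. By \eqref{eq:ss}, this is built from subquotients of the modules $\HFI_{p+j}(\Hm^j(V))$, which have degree at most $h^j(V)+p+j$. This proves (iii), which is the known upper bound of \cite{LR,NSS}.
\end{proof}

From now on we use (i) to regard $\Hm^j(V)$ as a VIC-module.

\section{Fixed vectors and the top degree of a torsion module}\label{sec:top}

In \S\ref{sec:fixed} we find vectors with many symmetries in representations of $\GL_m(\Z)$; FI-modules play no role there. In \S\ref{sec:relations} we convert these vectors into classes in $\HFI_1$.

\subsection{Vectors fixed by permutation matrices}\label{sec:fixed}

\begin{proposition}\label{prop:fixed}
Let $M$ be a nonzero $\GL_m(\Z)$-module. There exist a nonzero $f\in M$ and disjoint subsets $P,Q\subset[m]$ with $|Q|\leq4$ such that
\begin{enumerate}[label={\normalfont(\roman*)},itemsep=0pt]
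\item $f\in(1-\eps_i)M$ for every $i\in P$;
\item $f$ is fixed by every permutation of $[m]\setminus(P\cup Q)$.
\end{enumerate}
If $M$ is unipotent, we can take $Q=\emptyset$.
\end{proposition}

The following lemma is needed only when $M$ is not unipotent, and hence only for Theorem~\ref{main:reg}(a). Its proof is in the spirit of Howe's notion of the rank of a representation.

\begin{lemma}\label{lem:cross}
Every nonzero $\Z[\frac12][\GL_r(\F_2)]$-module $M$ has a nonzero vector fixed by all permutations of the coordinates $5,\dots,r$.
\end{lemma}

\begin{proof}
We use induction on $r$. Let $E=\F_2^r$. For a subspace $U\subset E$, let $A_U=1+\Hom(E/U,U)$. The characters of this elementary abelian group are $1+N\mapsto(-1)^{\tr(\chi N)}$ for $\chi\in\Hom(U,E/U)$, and $M$ is the direct sum of its eigenspaces $M_\chi$.

Call $a$ \emph{admissible} if $M_\chi\neq0$ for some $U$ of dimension $a$ and some injective $\chi$. The same then holds for all such pairs $(U,\chi)$, since they are conjugate. Note that $0$ is admissible. Given such a pair, we can write $E=U\oplus U'\oplus E'$ with $U'$ a lift of $\chi(U)$, and then $\GL(E')$ preserves $M_\chi$.

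\emph{Case 1: $3$ is not admissible.} Choose an admissible $a\leq2$ such that $a+1$ is not admissible. Take $U\oplus U'$ to be spanned by the first $2a$ basis vectors and $E'$ by the others. It suffices to show that $\GL(E')$ acts trivially on $M_\chi$.

If it does not, then some transvection acts nontrivially. So for some line $\ell\subset E'$, the subgroup $1+\Hom(E'/\ell,\ell)$ has an eigenvector $x\in M_\chi$ with nonzero character $\eta\colon\ell\to E'/\ell$. The group $A_{U\oplus\ell}$ contains this subgroup, as well as $1+\Hom(E/(U\oplus\ell),U)\subset A_U$. Let $\chi'\colon U\oplus\ell\to U'\oplus E'/\ell$ be a character of $A_{U\oplus\ell}$ in which $x$ has a nonzero component. Then $\chi'$ agrees with $\chi$ on $U$, and its component $\ell\to E'/\ell$ is $\eta$. Thus $\chi'$ is injective, contradicting the choice of $a$.

\emph{Case 2: $3$ is admissible.} Then $r\geq6$. Take $U=\langle e_1,e_2,e_3\rangle$. An injective $\chi$ is a list $\lambda_4,\dots,\lambda_r$ spanning $U^*$, and the symmetric group $\Sigma$ of $\{5,\dots,r\}$ acts by permuting this list. It suffices to find a nonzero $x\in M_\chi$ fixed by the stabilizer $\Sigma_\chi$. Indeed, the translates of $x$ by $\Sigma/\Sigma_\chi$ lie in distinct eigenspaces, so their sum is nonzero.

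If $r\leq11$, choose $\chi$ with $\lambda_5,\dots,\lambda_r$ distinct, so that $\Sigma_\chi$ is trivial. If $r\geq12$, let $\lambda_5,\dots,\lambda_{11}$ be the seven nonzero functionals and let the other $\lambda_i$ be zero. Then $\Sigma_\chi$ is the symmetric group of $\{12,\dots,r\}$. We can take $U'\subset\langle e_5,\dots,e_{11}\rangle$, and take $E'$ to have a basis consisting of five vectors in $\langle e_4,\dots,e_{11}\rangle$ followed by $e_{12},\dots,e_r$. The inductive hypothesis for the $\GL(E')$-module $M_\chi$ provides $x$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fixed}]
Choose $P$ maximal such that $M'=\prod_{i\in P}(1-\eps_i)M$ is nonzero, and let $r=m-|P|$. Every element of $M'$ satisfies (i). The group $\GL_r(\Z)$ on the remaining coordinates preserves $M'$, and by maximality its elements $\eps_j$ act trivially. So do the commutators $E_{ij}\eps_jE_{ij}^{-1}\eps_j=E_{ij}^2$. These elements generate the level $2$ congruence subgroup, so $M'$ is a $\GL_r(\F_2)$-module. We may assume $r\geq2$.

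Suppose that the $2$-torsion subgroup $M'[2]$ is nonzero. We claim that it has a nonzero $S_r$-invariant vector. To see this we may extend scalars to $\overline\F_2$ and pass to a simple submodule. By Steinberg's theorem \cite{St}, every simple $\overline\F_2[\SL_r(\F_2)]$-module is the restriction of a simple rational $\SL_r$-module. Let $v$ span its highest weight space. The stabilizer in $S_r$ of the highest weight is generated by transpositions, so in characteristic $2$ it fixes $v$. The translates of $v$ by the cosets of this stabilizer have distinct weights. Their sum is therefore a nonzero invariant vector, and we can take $Q=\emptyset$.

Now suppose that $M'[2]=0$. If $M$ is unipotent, then $E_{ij}-1$ is nilpotent on $M'$ and satisfies $(E_{ij}-1)^2=-2(E_{ij}-1)$, so it is zero. Thus $\GL_r(\F_2)$ acts trivially, and again we can take $Q=\emptyset$. In general, apply Lemma~\ref{lem:cross} to $M'[\frac12]$ and clear denominators.
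\end{proof}

\subsection{From fixed vectors to relations}\label{sec:relations}

For a $\GL_m(\Z)$-module $N$, let $N^\vee=\Hom(N,\Q/\Z)$. It is nonzero if $N$ is, and unipotent if $N$ is.

\begin{lemma}\label{lem:functional}
Let $Y$ be a VIC-module of finite degree $m\geq0$. Suppose that $0\neq f\in Y_m^\vee$ satisfies the conclusion of Proposition~\ref{prop:fixed} with $Q=\emptyset$. Then there is a nonzero homomorphism
\[F\colon\HFI_1(Y)_{m+1}\to\Q/\Z\]
that is invariant under permutations of $[m+1]\setminus P$ and satisfies $F\circ\eps_i=-F$ for $i\in P$.
\end{lemma}

\begin{proof}
Since $Y_{m+1}=0$, the group $\HFI_1(Y)_{m+1}$ is the quotient of $\bigoplus_iY_{[m+1]-i}$ that identifies the two images of each $x\in Y_{[m+1]-\{i,j\}}$. For $i\in P$, let $f_i=0$. For $i\notin P$, let $f_i$ be the functional on $Y_{[m+1]-i}$ obtained from $f$ by a bijection $[m+1]-i\to[m]$ that fixes $P$ pointwise. By (ii), it does not depend on the bijection.

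We check that $f_i(x)=f_j(x)$ for $x\in Y_{[m+1]-\{i,j\}}$. If $i,j\notin P$, the transposition $(i\ j)$ fixes $x$ and carries $f_i$ to $f_j$. If $i\in P$ and $j\notin P$, the image of $x$ in $Y_{[m+1]-j}$ is fixed by $\eps_i$, so $f_j(x)=0$ by (i). If $i,j\in P$, both sides vanish. Thus the $f_i$ define a homomorphism $F$ with the stated symmetries. It is nonzero because $f_{m+1}=f$.
\end{proof}

\begin{corollary}\label{cor:torsion}
Every VIC-module $Y$ of finite degree satisfies $\deg Y\leq t_1(Y)+3$.
\end{corollary}

\begin{proof}
Let $m=\deg Y$, and apply Proposition~\ref{prop:fixed} to $Y_m^\vee$. Lemma~\ref{lem:functional} applies to $S^QY$, which has degree $m-|Q|$. By Theorem~\ref{thm:known}(i), we get $m-|Q|+1\leq t_1(S^QY)\leq t_1(Y)$.
\end{proof}

In the unipotent case nothing is lost by shifting, and the argument extends to complexes.

\begin{proposition}\label{prop:top}
Let $X$ be a complex of VIC-modules. Suppose that $H_k(X)$ has finite degree $m\geq0$ and that $H_k(X)_m$ is unipotent. Then
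\[m\leq\max\Big(t_{k+1}(X)-1,\ \sup_{j\geq1}\big(\deg H_{k-j}(X)+j+1\big)\Big).\]
If $2$ is invertible on $X$, then $j+1$ can be replaced by $j$.
\end{proposition}

\begin{proof}
Evaluate the spectral sequence \eqref{eq:ss} on the set $[m+1]$. Proposition~\ref{prop:fixed} and Lemma~\ref{lem:functional} give a nonzero functional $F$ on $E^2_{1,k}$. No differential leaves this position, and those that enter it are
\[d^{j+1}\colon E^{j+1}_{j+2,\,k-j}\to E^{j+1}_{1,k}\qquad(j\geq1).\]
If $m>\deg H_{k-j}(X)+j+1$ for all $j\geq1$, their sources vanish. Then $E^\infty_{1,k}\neq0$, and so $t_{k+1}(X)\geq m+1$.

Now suppose that $2$ is invertible and that $m>\deg H_{k-j}(X)+j$ for all $j\geq1$. Then $K_p(H_{k-j}(X))_{m+1}=0$ for $p<j+2$. It follows that $E^2_{j+2,k-j}$ is a quotient of $K_{j+2}(H_{k-j}(X))_{m+1}$, and that the differentials leaving it before $d^{j+1}$ have zero target. So the source of $d^{j+1}$ is spanned by the classes of elements $z$ lying in single summands of the Koszul complex, indexed by sets $U$ with $|U|=j+2$.

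Assume inductively that $F$ descends to $E^{j+1}_{1,k}$. If $U$ contains some $i\in P$, then $\eps_i$ fixes $z$ and negates $F$. Otherwise, a transposition in $U$ negates $z$ and fixes $F$. The differentials commute with signed permutations, so in both cases $2F(d^{j+1}z)=0$. Since the source is $2$-divisible, $F\circ d^{j+1}=0$. Thus $F$ descends to $E^\infty_{1,k}$, and again $t_{k+1}(X)\geq m+1$.
\end{proof}

\section{Bounds on the homology of VIC-modules}\label{sec:bounds}

\para{An outline of the proof of Theorem~\ref{main:local}} We use induction on $\delta$.
\begin{enumerate}[itemsep=0pt]
\item Products of transvections detect the stable degree. They define maps from $V$ to modules of mixed tensors, whose common kernel has smaller stable degree.
\item Up to terms of smaller stable degree, a submodule of such a tensor module is the kernel of a surjection from a free FI-module to a VIC-module $Z$ with $\delta(Z)\leq\delta-2$.
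\item The $j$-th local cohomology of this kernel is $\Hm^{j-1}(Z)$. We bound it by induction, together with Proposition~\ref{prop:top} when $j=2$.
\end{enumerate}

\subsection{Stable degree and transvections}

By a \emph{vector} or \emph{covector} we mean a finite integer combination of the $e_i$ or of the $e_i^*$. A family of vectors and covectors is \emph{orthogonal} if each of its covectors kills each of its vectors. An index is \emph{new} if it does not occur in the supports of the objects under discussion. When $\phi(v)=0$, we set
\[\tau(v,\phi)=(1+v\otimes\phi)-1\in\Z[G],\]
where $1+v\otimes\phi\in G$ is the transvection. For example, $\tau(e_i,e_j^*)=E_{ij}-1$.

\begin{lemma}\label{lem:position}
Let $v_1,\dots,v_a,\phi_1,\dots,\phi_b$ be orthogonal, and let $p_1,\dots,p_a,q_1,\dots,q_b$ be distinct new indices. Choose $v_i'\in\{e_{p_i},\,e_{p_i}+v_i\}$ and $\phi_j'\in\{e_{q_j}^*,\,e_{q_j}^*+\phi_j\}$. Then some $g\in G$ takes each $e_{p_i}$ to $v_i'$ and each $e_{q_j}^*$ to $\phi_j'$.
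\end{lemma}

\begin{proof}
The matrix $N=\sum_i(v_i'-e_{p_i})\otimes e_{p_i}^*-\sum_je_{q_j}\otimes(\phi_j'-e_{q_j}^*)$ has square zero. Take $g=1+N$.
\end{proof}

\begin{definition}
Let $x\in V_\infty$ be supported on a finite set $A$, and let $p_1,\dots,p_r$ be distinct indices outside $A$. A \emph{probe} of $x$ of length $r$ is an element $\theta_1\cdots\theta_r\,x$, where each $\theta_i$ is either $\tau(e_{p_i},\phi_i)$ (\emph{vector type}) or $\tau(v_i,e_{p_i}^*)$ (\emph{covector type}), with $\phi_i$ or $v_i$ supported on $A$.
\end{definition}

The factors of a probe need not commute, but we can replace them by factors that do. First observe:
\begin{equation}\label{eq:perturb}
\parbox{0.8\textwidth}{A probe is unchanged if we add to each $\phi_i$ or $v_i$ a term supported away from $A\cup\{p_1,\dots,p_r\}$.}
\end{equation}
Indeed, such an addition multiplies the $i$-th transvection on the right by a transvection that fixes $\theta_{i+1}\cdots\theta_r\,x$.

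Now let $\bar A$ be a copy of $A$ consisting of new indices, and write $\bar v$ and $\bar\phi$ for the copies of $v$ and $\phi$ supported on $\bar A$. By \eqref{eq:perturb}, we may replace each $v_i$ by $v_i+\bar v_i$ and each $\phi_i$ by $\phi_i-\bar\phi_i$. We call the result the \emph{orthogonal form} of the probe. Since $(\phi-\bar\phi)(v+\bar v)=0$, all vectors and covectors occurring in it form an orthogonal family. Its factors therefore commute. In particular, a probe does not depend on the order of its factors.

\begin{lemma}\label{lem:degree}
Let $V$ be a VIC-module presented in finite degree, and let $r\geq0$. The following are equivalent.
\begin{enumerate}[label={\normalfont(\roman*)},itemsep=0pt]
\item $\delta(V)<r$.
\item $\tau(v_1,\phi_1)\cdots\tau(v_r,\phi_r)\,V_\infty=0$ for every orthogonal family $v_1,\dots,v_r,\phi_1,\dots,\phi_r$.
\item All probes of length $r$ vanish.
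\end{enumerate}
In particular, $V_\infty$ is annihilated by a power of $E_{12}-1$, and $\Hm^j(V)$ is unipotent for $j\geq1$.
\end{lemma}

\begin{proof}
Assume (i). For $a\gg0$, the $G$-module $V_\infty$ embeds in $(S^aV)_\infty$, which is spanned by elements supported on sets of size $<r$. If $p_1,q_1,\dots,p_r,q_r$ are distinct, each such element is fixed by one of the commuting matrices $E_{p_iq_i}$. So $\prod_i(E_{p_iq_i}-1)$ annihilates $V_\infty$, as in \cite[Proposition~3.1]{CE}.

Given an orthogonal family, take the $p_i$ and $q_i$ to be new. The transvections formed from the span of the $v_i,e_{p_i}$ and the span of the $\phi_i,e_{q_i}^*$ generate an abelian group. We have $v_i=(e_{p_i}+v_i)-e_{p_i}$, and similarly for $\phi_i$. So in the group ring of this abelian group, $\tau(v_i,\phi_i)$ lies in the ideal generated by the four elements $\tau(v_i',\phi_i')$, with $v_i'$ and $\phi_i'$ as in Lemma~\ref{lem:position}. By that lemma, each product $\prod_i\tau(v_i',\phi_i')$ is conjugate to $\prod_i(E_{p_iq_i}-1)$. This proves (ii).

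Passing to the orthogonal form shows that (ii) implies (iii).

Assume (iii). Let $x\in V_A$, let $a_1,\dots,a_r\in A$ be distinct, and let $p_1,\dots,p_r$ be new. Let $g_i$ send $e_{a_i}\mapsto e_{p_i}$ and $e_{p_i}\mapsto-e_{a_i}$. It lies in the group $\SL_2(\Z)$ generated by $E_{a_ip_i}$ and $E_{p_ia_i}$. Hence $1-g_i$ lies in the left ideal of the group ring generated by $E_{a_ip_i}-1$ and $E_{p_ia_i}-1$. These copies of $\SL_2(\Z)$ commute, so $\prod_i(1-g_i)\,x$ is a $\Z[G]$-combination of probes of length $r$. It therefore vanishes in $V_\infty$. Expanding the product expresses $x$ as a sum of elements, each supported away from some $a_i$. This says that $D^rV$ is torsion, proving (i).

For the last sentence, take $v_i=e_1$ and $\phi_i=e_2^*$ in (ii). For $j\geq1$, the module $\Hm^j(V)_n$ is a subquotient of $V_{[n]\sqcup\Omega\times[j]}\cong V_\infty$.
\end{proof}

\begin{lemma}\label{lem:multilinear}
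Suppose that $\delta(V)\leq\delta$. Then a probe of length $\delta$ is additive in each $\phi_i$ and each $v_i$, and it is fixed by every matrix that does not involve the indices $p_1,\dots,p_\delta$.
\end{lemma}

\begin{proof}
We have $\tau(e_p,\phi+\phi')=\tau(e_p,\phi)+\tau(e_p,\phi')+\tau(e_p,\phi)\tau(e_p,\phi')$, and similarly for the other type. Apply this to the orthogonal form. The last term contributes a product of $\delta+1$ factors from an orthogonal family, which vanishes by Lemma~\ref{lem:degree}(ii).

Let $y$ be the probe, let $a\notin\{p_1,\dots,p_\delta\}$, and let $q$ be new. After enlarging $A$ to contain $a$, the elements $(E_{qa}-1)y$ and $(E_{aq}-1)y$ are probes of length $\delta+1$, so they vanish. Hence $y$ is fixed by $E_{ab}=[E_{aq},E_{qb}]$ for all distinct $a,b\notin\{p_1,\dots,p_\delta\}$. It is also fixed by $\eps_q$. These matrices generate the group in question.
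\end{proof}

\subsection{Proof of Theorem~\ref{main:local}}

\begin{proof}[Proof of Theorem~\ref{main:local}]
We first show that, for a given $V$, the bounds for $j\geq2$ imply the bound for $j=1$. The module $\Hm^1(V)$ is unipotent by Lemma~\ref{lem:degree}, and $t_0(\Cech V)\leq t_0(V)$ by Lemma~\ref{lem:cech}(ii). Applying Proposition~\ref{prop:top} to $\Cech V$ with $k=-1$ gives
\begin{equation}\label{eq:h1}
h^1(V)\leq\max\Big(t_0(V)-1,\ \max_{j\geq2}\big(h^j(V)+j\big)\Big)\leq\max\big(t_0(V)-1,\ \delta\big).
\end{equation}

We prove the bounds for $j\geq2$ by induction on $\delta$. If $\delta=-1$, then $V$ is torsion and has no higher local cohomology. Let $\delta\geq0$. The bounds are preserved by extensions, and they are unaffected by enlarging a module by one of finite degree. All modules below are presented in finite degree, by Theorem~\ref{thm:known}.

\para{Step 1: maps to mixed tensors} Adjoin new indices $\star_1,\dots,\star_\delta$ to $\{1,2,\dots\}$. Let $W$ be the subgroup of $(S^\delta V)_\infty$ fixed by $G$. For $a+b=\delta$, define a VIC-module $B_a$ by
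\[B_a(X)=X^{\otimes a}\otimes(X^*)^{\otimes b}\otimes W.\]
As an FI-module it is free and generated in degree $\leq\delta$. For $x\in V_n$, consider the function
\[(\phi_1,\dots,\phi_a,v_1,\dots,v_b)\longmapsto\prod_{i=1}^a\tau(e_{\star_i},\phi_i)\prod_{j=1}^b\tau(v_j,e^*_{\star_{a+j}})\,x\]
of covectors and vectors supported on $[n]$. By Lemma~\ref{lem:multilinear} it is multilinear with values in $W$, so it defines an element $\beta_a(x)\in B_a(\Z^n)$. The map $\beta_a$ is $\GL_n(\Z)$-equivariant because $G$ fixes $W$. It commutes with $V_n\to V_{n+1}$ by \eqref{eq:perturb}. Thus $\beta_a\colon V\to B_a$ is a map of VIC-modules.

Up to reordering its factors and renaming indices, every probe of length $\delta$ is a value of some $\beta_a(x)$. So $\bigcap_a\ker\beta_a$ has stable degree $<\delta$ by Lemma~\ref{lem:degree}, and it satisfies the bounds by induction. Filtering $V$ by successive intersections of these kernels, we are reduced to proving the bounds for a submodule $U$ of $B=B_a$ that is presented in finite degree. After enlarging $U$ by the torsion of $B/U$, we may assume that $U_T=B_T\cap U_\infty$ for all $T$.

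\para{Step 2: a free submodule} Let $Y\subset U_\delta$ consist of the elements that are sums of tensors of the form
\[e_{\sigma(1)}\otimes\dots\otimes e_{\sigma(a)}\otimes e^*_{a+\sigma'(1)}\otimes\dots\otimes e^*_{a+\sigma'(b)}\otimes w\qquad(\sigma\in S_a,\ \sigma'\in S_b,\ w\in W).\]
Given $y\in Y$, vectors $u=(u_1,\dots,u_a)$ and covectors $\psi=(\psi_1,\dots,\psi_b)$, let $y(u,\psi)\in B$ be obtained by substituting $u_i$ for $e_i$ and $\psi_j$ for $e^*_{a+j}$. This is multilinear in $u$ and $\psi$, and $g\cdot y(u,\psi)=y(gu,g\psi)$.

The elements $y(u,\psi)$ span a VIC-submodule $B'\subset B$. It is preserved by coordinate projections, so it is an FI$\sharp$-module and hence free. It is generated in degree $\leq\delta$. Moreover,
\begin{equation}\label{eq:orth}
y(u,\psi)\in U\quad\text{whenever the family $u,\psi$ is orthogonal.}
\end{equation}
Indeed, by multilinearity and Lemma~\ref{lem:position}, such an element is a signed sum of $G$-translates of $y$. Set $Z=B'/(U\cap B')$.

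Let us describe how probes act on a pure tensor supported on $A$. A factor $\tau(e_p,\phi)$ gives a sum over the nonempty sets of vector entries, in which each chosen entry $u$ is replaced by $\phi(u)e_p$. Likewise, $\tau(v,e_p^*)$ replaces each of a nonempty set of covector entries $\psi$ by $-\psi(v)e_p^*$. An entry that has already been replaced gives zero if it is chosen again. So a probe of length $r$ is a sum of terms in which at least $r$ entries have been replaced. The same description applies to $y(u,\psi)$.

\medskip\noindent\emph{Claim 1: $U/(U\cap B')$ has stable degree $<\delta$.}
In a probe of length $\delta$ of $x\in U$, each factor must replace exactly one entry. So the probe is zero unless exactly $a$ factors have vector type. In that case it is an element of $U$ which, after renaming indices, lies in $Y$. Thus it lies in $B'$, and Lemma~\ref{lem:degree} applies.

\medskip\noindent\emph{Claim 2: $Z=0$ if $\delta\leq1$, and otherwise $\delta(Z)\leq\delta-2$.}
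If $\delta\leq1$, the condition in \eqref{eq:orth} is vacuous. In general, a probe of length $\delta-1$ of $y(u,\psi)$ is a sum of terms $y(u',\psi')$ in which at most one entry is supported on $A$. Every other entry is a multiple of some $e_p$ or $e_p^*$ with $p\notin A$, and the indices $p$ used for vectors differ from those used for covectors. So the family $u',\psi'$ is orthogonal, and the probe lies in $U$ by \eqref{eq:orth}. Again Lemma~\ref{lem:degree} applies.

\medskip\noindent\emph{Claim 3: $t_0(Z)\leq\delta-1$.}
The module $B'$ is spanned by the elements $y(e_{i_1},\dots,e_{i_a},e^*_{j_1},\dots,e^*_{j_b})$. If the $\delta$ indices are distinct, this element lies in $U$. Otherwise it is supported on at most $\delta-1$ indices.

\para{Step 3: conclusion} By Claim~1 and induction, it remains to prove the bounds for $U\cap B'$. Free modules have no local cohomology, so
\[\Hm^j(U\cap B')\cong\Hm^{j-1}(Z)\qquad(j\geq2).\]
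By Claim~2 we may assume $\delta\geq2$ and apply the inductive hypothesis to $Z$. For $j\geq3$ it gives
\[h^{j-1}(Z)\leq(\delta-2)+2-2(j-1)=\delta+2-2j.\]
For $j=2$, it combines with \eqref{eq:h1} and Claim~3 to give $h^1(Z)\leq\max(t_0(Z)-1,\,\delta-2)\leq\delta-2$. This completes the induction.
\end{proof}

\subsection{Proof of Theorem~\ref{main:reg}}

\begin{proof}[Proof of Theorem~\ref{main:reg}]
Let $Y=\Hm^0(V)$ be the torsion submodule, and set
\[\rho_+=\rho(V/Y)=\max_{j\geq1}\big(h^j(V)+j\big).\]
Lemma~\ref{lem:cech}(iii) gives $\reg V\leq\max(h^0(V),\rho_+)$. Since $\delta(V)\leq k$, Theorem~\ref{main:local} gives $\rho_+\leq k+1$. It remains to bound $h^0(V)$.

(a) The long exact sequence for $Y\subset V$, together with Lemma~\ref{lem:cech}(iii), gives
\[t_1(Y)\leq\max\big(t_1(V),\,t_2(V/Y)\big)\leq\max(d,\,k+3).\]
By Corollary~\ref{cor:torsion}, $h^0(V)\leq\max(d+3,\,k+6)$.

(b) Here $Y$ is unipotent, and $t_1(\Cech V)=t_1(V)$ by Lemma~\ref{lem:cech}(ii). Proposition~\ref{prop:top}, applied to $H_0(\Cech V)=Y$, gives $h^0(V)\leq\max(d-1,\,\rho_++1)\leq\max(d-1,\,k+2)$.

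(c) Use the last sentence of Proposition~\ref{prop:top} twice. It improves \eqref{eq:h1} to $h^1(V)\leq k-1$, so that $\rho_+\leq k$. It then improves the estimate in (b) to $h^0(V)\leq\max(d-1,\,\rho_+)$.
\end{proof}

\section{Application to homology of congruence subgroups}

\subsection{Complexes of VIC-modules}

If we inserted Theorem~\ref{main:reg}(b) into the spectral sequence \eqref{eq:ss}, as Church and Ellenberg do with their bound, the additive constant would accumulate and spoil the slope. We avoid this by bounding $\Hm^0$ of one homology group together with $\Hm^1$ of the next.

\begin{theorem}\label{thm:complex}
Let $C$ be a nonnegatively graded complex of VIC-modules whose homology modules $\HH_k=H_k(C)$ are presented in finite degree. Let $d,d'\geq0$, and suppose that for all $k\geq0$:
\begin{enumerate}[label={\normalfont(\roman*)},itemsep=0pt]
\item $t_k(C)\leq2k+d$;
\item $\delta(\HH_k)\leq2k+d'$;
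\item $(\HH_k)_n$ is unipotent whenever $\HFI_0(\HH_k)_n=0$.
\end{enumerate}
Set $c=\max(d+1,\,d'+2)$. Then for all $j,k,p\geq0$,
\[h^j(\HH_k)\leq2(k-j)+c\qquad\text{and}\qquad t_p(\HH_k)\leq2k+c+p.\]
\end{theorem}

\begin{proof}
Consider the inequalities
\begin{equation}\label{eq:goal}
h^j(\HH_l)\leq2(l-j)+c.
\end{equation}
They hold for $j\geq2$ by (ii) and Theorem~\ref{main:local}, and so in particular whenever $l-j<-1$. Fix $k\geq-1$, and assume that they hold whenever $l-j<k$. We will prove the two remaining cases with $l-j=k$, namely
\[h^0(\HH_k)\leq2k+c\qquad\text{and}\qquad h^1(\HH_{k+1})\leq2k+c,\]
where $\HH_{-1}=0$.

For $l<k$ our assumption gives $\rho(\HH_l)\leq2l+c$, so $t_p(\HH_l)\leq2l+c+p$ for $p\geq1$ by Lemma~\ref{lem:cech}(iii). In the spectral sequence \eqref{eq:ss} for $C$, the differentials entering $E^2_{0,k}$ come from the positions $(i+1,\,k-i)$ with $i\geq1$. These entries have degree at most $2k+c+1-i$. Together with (i), this shows that
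\begin{equation}\label{eq:t0}
t_0(\HH_k)\leq2k+c.
\end{equation}
By (iii), it follows that $(\HH_k)_n$ is unipotent for $n>2k+c$.

Let $C'$ be the quotient of $C$ obtained by killing its homology above degree $k+1$; its top term is $C_{k+1}/\partial C_{k+2}$. Set $X=\Cech C'$. We record three properties of $X$.

First, $\HFI_{k+1}(X)$ embeds in $\HFI_{k+1}(C')=\HFI_{k+1}(C)$ by Lemma~\ref{lem:cech}(ii). Hence $t_{k+1}(X)\leq2k+2+d$.

Second, filtering $C'$ by its truncations shows that $H_q(X)$ has a finite filtration by subquotients of the modules $\Hm^j(\HH_l)$ with $l-j=q$ and $l\leq k+1$. So $H_q(X)$ has finite degree, and $\deg H_q(X)\leq2q+c$ for $q<k$.

Third, the top homology $\HH_{k+1}$ is a subcomplex of $C'$. The quotient $C''$ has no homology above degree $k$, so $H_{k+1}(\Cech C'')=0$ and $H_k(\Cech C'')=\Hm^0(\HH_k)$. This gives an exact sequence of VIC-modules
\begin{equation}\label{eq:four}
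0\to\Hm^1(\HH_{k+1})\to H_k(X)\to\Hm^0(\HH_k)\to\Hm^2(\HH_{k+1}).
\end{equation}

Suppose that $m=\deg H_k(X)$ exceeds $2k+c$. The module $\Hm^1(\HH_{k+1})_m$ is unipotent by Lemma~\ref{lem:degree}, and so is $\Hm^0(\HH_k)_m\subset(\HH_k)_m$. By \eqref{eq:four}, $H_k(X)_m$ is unipotent. Proposition~\ref{prop:top} now gives
\[m\leq\max\Big(2k+1+d,\ \max_{i\geq1}\big(2(k-i)+c+i+1\big)\Big)=2k+c,\]
a contradiction. Thus $\deg H_k(X)\leq2k+c$. Since $h^2(\HH_{k+1})\leq2k+c-2$, both desired bounds follow from \eqref{eq:four}.

This proves \eqref{eq:goal} in all cases. The bound on $t_p(\HH_k)$ follows from Lemma~\ref{lem:cech}(iii) for $p\geq1$, and it is \eqref{eq:t0} for $p=0$.
\end{proof}

\subsection{Homology of congruence subgroups}\label{sec:cong}

Let $I$ be a proper two-sided ideal in a ring $R$. For a finite set $S$, let $\Gamma_S$ be the kernel of $\GL_S(R)\to\GL_S(R/I)$, and write $\Gamma_n=\Gamma_{[n]}$. Conjugation by integer matrices and extension by the identity make these groups into a functor on VIC. So for any abelian group $\mathcal A$, the bar complexes $C_\bullet(\Gamma_S;\mathcal A)$ form a complex $C$ of VIC-modules, with homology $\HH_k=H_k(\Gamma_\bullet;\mathcal A)$.

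We index Bass's stable range conditions as in \cite{CE,CMNR}, so that fields satisfy $SR_2$ and Dedekind domains satisfy $SR_3$.

\begin{theoremCprime}
Suppose that $R$ satisfies $SR_{d+2}$, and let $c=\max(d+1,2)$. Then
\[t_p(\HH_k)\leq2k+c+p\qquad\text{for all }k,p\geq0.\]
Moreover:
\begin{enumerate}[label={\normalfont(\alph*)},itemsep=0pt]
\item For all $n$, the group $H_k(\Gamma_n;\mathcal A)$ is the colimit of the $H_k(\Gamma_S;\mathcal A)$ over $S\subset[n]$ with $|S|\leq2k+c+1$.
\item The map $H_k(\Gamma_n;\mathcal A)\to H_k(\Gamma_{n+1};\mathcal A)$ is injective for $n>2k+c$.
\item If $\mathcal A$ is a field and every $H_k(\Gamma_n;\mathcal A)$ is finite-dimensional, then for $n>2k+c$ its dimension is a polynomial in $n$ of degree at most $2k$.
\item If $\mathcal A=\Z$ and $I/I^2$ has a quotient of prime order, then $t_0(\HH_k)\geq2k$.
\end{enumerate}
\end{theoremCprime}

Theorem~\ref{main:cong} is the case $R=\Z$, where $d=1$ and $c=2$. For comparison, the bounds of \cite{Ba1} on $t_0(\HH_k)$ and $t_1(\HH_k)$ are $4k+2d$ and $4k+2d+1$ when $k\geq3$. The one new fact that we need about the groups $\Gamma_n$ is the following.

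\begin{lemma}\label{lem:unipotent}
If $\HFI_0(\HH_k)_n=0$, then $(\HH_k)_n$ is unipotent.
\end{lemma}

\begin{proof}
We may assume $n\geq2$. Let $i\neq j$. Consider the affine subgroup $I^{n-1}\rtimes\Gamma_{[n]-j}$ of $\Gamma_n$, where $I^{n-1}$ occupies the off-diagonal entries of column $j$. Conjugation by $E_{ij}$ preserves this subgroup, and acts trivially on $I^{n-1}$ and on the quotient $\Gamma_{[n]-j}$. It therefore acts trivially on the $E^2$ page of the Hochschild--Serre spectral sequence. So $(E_{ij}-1)^{k+1}$ annihilates the $k$-th homology of the affine subgroup, and hence the image of $H_k(\Gamma_{[n]-j};\mathcal A)$ in $(\HH_k)_n$. Using row $j$ instead, we see that $(E_{ji}-1)^{k+1}$ also annihilates this image.

Let $N\cong\Z^{n-1}$ be the group with basis $E_{21},\dots,E_{n1}$, and let $\mathfrak a\subset\Z[N]$ be the annihilator of $(\HH_k)_n$. By hypothesis, the images above span $(\HH_k)_n$, so $\prod_{j\geq2}(E_{j1}-1)^{k+1}\in\mathfrak a$. The ideal $\mathfrak a$ is stable under conjugation by $\GL_{n-1}(\Z)=\operatorname{Aut}(N)$. Hence $\prod_j(g_j-1)^{k+1}\in\mathfrak a$ for every basis $g_2,\dots,g_n$ of $N$.

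Suppose that a prime $\mathfrak p\supset\mathfrak a$ does not contain $E_{21}-1$. Let $g_j=E_{j1}$ if $E_{j1}-1\notin\mathfrak p$, and let $g_j=E_{j1}E_{21}$ otherwise. This is a basis of $N$ for which no $g_j-1$ lies in $\mathfrak p$, a contradiction. So $E_{21}-1$ lies in the radical of $\mathfrak a$. The same power annihilates $(\HH_k)_n$ for the conjugate element $E_{12}-1$.
\end{proof}

\begin{proof}[Proof of Theorem~C\/$'$]
We verify the hypotheses of Theorem~\ref{thm:complex} with $d'=0$. The modules $\HH_k$ are presented in finite degree by \cite[Application~B]{CMNR}.

By \cite[Theorem~C]{CMNR}, $\HFI_k(C)_n$ is the reduced $\Gamma_n$-equivariant homology, in dimension $k-1$, of the complex of mod-$I$ split partial bases of $R^n$. As explained there, Charney's results \cite{Ch} show that this complex is acyclic through dimension $(n-d-3)/2$. Thus $t_k(C)\leq2k+d$, which is hypothesis (i).

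Djament \cite[Th\'eor\`eme~2]{Dj} proved that $\delta(\HH_k)\leq2k$ for integer coefficients; see also \cite[Theorem~4.13]{Ba1}. The general case follows from the universal coefficient sequence. Indeed, tensoring with an abelian group commutes with $D$, and $\Tor(V,\mathcal A)$ embeds in a direct sum of copies of $V$. This is hypothesis (ii). (Djament's theorem affects only the constant: the bound $\delta(\HH_k)\leq2k+d$ of \cite[Application~B]{CMNR} would give $c=d+2$.) Hypothesis (iii) is Lemma~\ref{lem:unipotent}.

Theorem~\ref{thm:complex} now gives the bound on $t_p(\HH_k)$, as well as $h^j(\HH_k)\leq2k+c$ for all $j$. Part (a) follows from \cite[Theorem~C]{CE}, which identifies $\max(t_0,t_1)$ as the least bound on $|S|$ for which the colimit formula holds. Part (b) is the bound on $h^0$. Part (c) follows from \cite[Proposition~2.14]{CMNR}, by which $\dim V_n$ is a polynomial of degree $\leq\delta(V)$ for $n>\max_jh^j(V)$.

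For (d), choose an additive map $\pi\colon I\to I/I^2\to\Z/\ell$ with $\ell$ prime, and $x\in I$ with $\pi(x)=1$. For $1\leq i\leq k$, the map $\alpha_i(g)=\pi(g_{2i-1,2i})$ is a homomorphism $\Gamma_{2k}\to\Z/\ell$. The cup product $\alpha=\alpha_1\cdots\alpha_k$ restricts to zero on each $\Gamma_{[2k]-j}$, because one of its factors does. On the other hand, the commuting matrices $1+x\,e_{2i-1}\otimes e_{2i}^*$ define a homomorphism $\Z^k\to\Gamma_{2k}$, and $\alpha$ takes the value $\pm1$ on the image of the fundamental class. Therefore $\HFI_0(\HH_k)_{2k}\neq0$.
\end{proof}

\end{document}
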